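\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\e}{\varepsilon}
\newcommand{\ucirc}{\mathbb{S}^1}
\newcommand{\ch}{\mathrm{CH}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\len}{\mathrm{len}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Rate of collapse of wandering polygons]
{The Rate of Collapse of a Wandering Polygon and the Number of its
Recurrent Critical Leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Childers proved that the limit set of a wandering $N$-gon of the map
$x\mapsto dx$ on $\mathbb R/\mathbb Z$ contains at least $N-1$
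recurrent critical leaves with pairwise disjoint infinite orbits. We
sharpen this bound by taking the size of the polygon into account. Let
$\kappa$ be the upper exponential rate, in base $d$, at which the
shortest side of its iterates tends to zero, and let
$\lambda=(1+\kappa)^{1/(N-1)}$. We prove that $\kappa>0$, and that for
finite $\kappa$ the number of such leaves is at least
$$\bigl\lceil \log_\lambda(1+\lambda+\dots+\lambda^{N-2})\bigr\rceil .$$
This is never less than $N-1$, it tends to infinity as $\kappa\to0$,
and explicit examples attain it for every $N$ and $\kappa$. We
strengthen the inequality for collections of polygons in the same way.

As a consequence, we find all exponents of wandering $N$-gons in every
degree; for cubic triangles the least one is the golden ratio. It also
follows that, in every degree, no wandering polygon has only algebraic
angles as vertices.
\end{abstract}

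\maketitle

\section{Introduction}\label{intro}

By a theorem of Thurston \cite{Th}, every branch point of a locally
connected quadratic Julia set is preperiodic or precritical. In higher
degree other branch points occur, and their presence forces several
critical points to be recurrent. How many are needed is a question
about external angles, that is, about finite subsets of the circle. We
show that the answer depends on how quickly these angles come together
under iteration, and we determine the dependence exactly.

Throughout, $\ucirc=\mathbb R/\mathbb Z$ is the boundary of the unit
disk and $f(x)=dx$, where $d\ge2$. For a finite set $B\subset\ucirc$,
write $B_i=f^i(B)$ and let $\ch(B)$ be its convex hull. Two finite sets
are \emph{unlinked} if their convex hulls are disjoint. The components
of $\ucirc\setminus B$ are the \emph{holes} of $B$, and their lengths
are denoted by $s_1(B)\le s_2(B)\le\cdots$.

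\begin{dfn}[Wandering Polygons]
A set $T\subset\ucirc$ of $N\ge3$ points forms a \emph{wandering
$N$-gon} if the sets $T_i$, $i\ge0$, all have $N$ points and are
pairwise unlinked. A family $\Gamma$ of wandering polygons is a
\emph{wandering collection} if, in addition, $A_i$ and $B_j$ are
unlinked for all distinct $A,B\in\Gamma$ and all $i,j\ge0$.
\end{dfn}

\begin{dfn}[Leaves]
A \emph{leaf} of $T$ is the Hausdorff limit of a subsequence of
$\ch(T_i)$; it is a chord or a point. The leaves make up the
\emph{limit set} $\mc L_{\omega(T)}$, and we put
$\mc L_{\omega(\Gamma)}=\bigcup_{T\in\Gamma}\mc L_{\omega(T)}$. A
non-degenerate leaf $\ell$ is \emph{critical} if its endpoints have a
common image $f(\ell)$, the \emph{critical value}. The orbit of $\ell$
and the set $\omega(\ell)$ are the forward orbit and the
$\omega$-limit set of $f(\ell)$. The leaf is \emph{recurrent} if one of
its endpoints belongs to $\omega(\ell)$.
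\end{dfn}

Thurston's theorem says that there are no wandering polygons for $d=2$.
Levin \cite{L} extended it to the unicritical setting, and Kiwi
\cite{K} proved that $N\le d$ in general. Blokh and Levin \cite{BL}
bounded the sum of $\card(T)-2$ over a collection, and Blokh \cite{B}
showed that a cubic wandering triangle requires two recurrent critical
points. The most precise result in this direction is the following.

\begin{thm}[Childers \cite{Ch}]\label{ThChilders}
A wandering $N$-gon has at least $N-1$ recurrent critical leaves with
pairwise disjoint infinite orbits and a common $\omega$-limit set. This
set meets every leaf of the polygon.
\end{thm}

These counts were later incorporated into an extended Fatou--Shishikura
inequality for arbitrary polynomials \cite{BCLOS}. Wandering triangles
were first constructed by Blokh and Oversteegen \cite{BO}, and further
constructions appear in \cite{BCO} and \cite{BCR}.

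All of the necessary conditions above use the fact that the polygons
$\ch(T_i)$ become thin. To our knowledge, the speed at which this must
happen has not been determined. We measure it as follows.

\begin{dfn}[Exponent and Excess]\label{DefExp}
The \emph{exponent} of a wandering $N$-gon $T$ is
$$\kappa(T)=\limsup_{i\to\infty}\frac{-\log_d s_1(T_i)}{i}\in[0,\infty],$$
and its \emph{rate} is $\lambda(T)=(1+\kappa(T))^{1/(N-1)}$. For
$1<\lambda<\infty$ put
$$\e_N(\lambda)=
\frac{\log(1+\lambda^{-1}+\dots+\lambda^{-(N-2)})}{\log\lambda},$$
and let $\e_N(\infty)=0$. If $\kappa(T)>0$, the \emph{excess} of $T$ is
$\e(T)=\e_N(\lambda(T))$.
\end{dfn}

The function $\e_N$ is continuous and decreases strictly from $\infty$
to $0$. For finite $\lambda$,
\begin{equation}\label{EqExcess}
N-2+\e_N(\lambda)=\log_\lambda(1+\lambda+\dots+\lambda^{N-2}).
\end{equation}
Our main result is the following improvement of
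Theorem~\ref{ThChilders}.

\begin{thm}\label{MT1}
Let $T$ form a wandering $N$-gon. Then $\kappa(T)>0$, and $T$ has at
least
$$N-2+\max\{1,\lceil\e(T)\rceil\}$$
recurrent critical leaves with pairwise disjoint infinite orbits and a
common $\omega$-limit set $X(T)$. This set meets every leaf of $T$.
\end{thm}

Thus a polygon that collapses slowly needs many recurrent critical
leaves. For instance, the number of leaves is at least
$(N-2)(1+1/\kappa(T))$; see Remark~\ref{RemSimple}.

Next let $\Gamma$ be a wandering collection. As in \cite{Ch}, $R$ is
the largest number of recurrent critical leaves in
$\mc L_{\omega(\Gamma)}$ with pairwise disjoint infinite orbits, and
$\Omega$ is the family of $\omega$-limit sets of the recurrent critical
leaves. Childers proved that
$\sum_{T\in\Gamma}(\card(T)-2)+\card(\Omega)\le R\le d-1$. We replace
the contribution $1$ of each limit set by the total excess that it
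carries.

\begin{thm}\label{MT2}
For every wandering collection $\Gamma$,
$$\sum_{T\in\Gamma}(\card(T)-2)+
\sum_{X\in\Omega}\max\Bigl\{1,
\Bigl\lceil\sum_{T:\,X(T)=X}\e(T)\Bigr\rceil\Bigr\}\le R\le d-1 .$$
\end{thm}

These bounds are attained.

\begin{thm}\label{MT3}
Let $s\ge1$, $N_1,\dots,N_s\ge3$ and $1<\lambda\le\infty$, and put
$$m=\sum_{p=1}^s(N_p-2)+
\max\Bigl\{1,\Bigl\lceil\sum_{p=1}^s\e_{N_p}(\lambda)\Bigr\rceil\Bigr\}.$$
For every $d>m$ there is a wandering collection $\{T^1,\dots,T^s\}$,
with $\card(T^p)=N_p$ and $\lambda(T^p)=\lambda$ for all $p$, whose
limit set contains exactly $m$ recurrent critical leaves. For this
collection the first inequality of Theorem~\ref{MT2} is an equality.
\end{thm}

Taking $s=1$, we see that Theorem~\ref{MT1} is optimal for every $N$
and every value of the exponent. For several polygons we prove
sharpness when their rates agree; we do not determine which tuples of
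unequal rates can co-exist.

\begin{cor}\label{CorSpec}
Let $3\le N\le d$, and let $\lambda_{d,N}$ be the unique root greater
than $1$ of
$$\lambda^{d-1}=1+\lambda+\dots+\lambda^{N-2}.$$
The set of exponents of wandering $N$-gons in degree $d$ is exactly
$[\lambda_{d,N}^{N-1}-1,\infty]$. In particular, the least exponent of
a cubic wandering triangle is $(1+\sqrt5)/2$.
\end{cor}

The proof of Theorem~\ref{MT1} is built on Childers' \emph{jumps}, the
moments at which the polygon passes a critical leaf and acquires a new
short side. Each jump occupies an interval of scales around a critical
value, and jumps at the same critical orbit occupy disjoint intervals.
We compute how much room these intervals need on a logarithmic scale.
The polygons of Theorem~\ref{MT3} are given by explicit base $d$
expansions which pack the intervals as tightly as possible.

\subsection{Applications: Laminations and Julia Sets}

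Positivity of the exponent is a Diophantine property. Together with
Ridout's theorem \cite{R}, it shows that Thurston's theorem holds in
every degree for algebraic angles.

\begin{cor}\label{CorTrans}
At least two holes of any wandering polygon have transcendental length.
Consequently, if three external rays with algebraic angles land at one
point of the connected Julia set of a monic polynomial, then that point
is preperiodic or precritical.
\end{cor}

The count of leaves also gives a count of critical points. Let $\sim$
be an invariant lamination in the sense of \cite{Ch}. In particular,
$\sim$ is a closed equivalence relation on $\ucirc$ whose classes have
disjoint convex hulls and are mapped onto classes by $f$. Let
$\pi:\ucirc\to J=\ucirc/\!\sim$ be the quotient map and $F:J\to J$ the
induced map. Every connected, locally connected polynomial Julia set
arises in this way. A point of $J$ is \emph{critical} if $f$ is not
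injective on its class.

\begin{cor}\label{CorJulia}
Suppose that the class $T=\pi^{-1}(z)$ forms a wandering $N$-gon. Then
$F$ has at least $N-2+\max\{1,\lceil\e(T)\rceil\}$ recurrent critical
points with pairwise disjoint infinite orbits, each with $\omega$-limit
set $\omega(z)$.
\end{cor}

Our sharpness statements concern polygons in the circle. We do not
discuss here the realization of the examples by polynomials.

\section{Holes and Critical Leaves}\label{SecHoles}

In Sections~\ref{SecHoles}--\ref{SecCount}, $\Gamma$ is a wandering
collection and $T\in\Gamma$ is an $N$-gon. This section and
Subsections~\ref{SubJumps} and~\ref{SubRec} present material which is
essentially in \cite{Ch} and goes back in part to \cite{Th} and
\cite{K}. We give proofs because we need it in a quantitative form. Two
chords \emph{cross} if their endpoints are distinct and alternate on
the circle.

\begin{lem}\label{LemBasic}
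\begin{enumerate}
\item $s_{N-2}(T_i)\to0$. Hence every leaf is a chord or a point.
\item A leaf in $\mc L_{\omega(\Gamma)}$ crosses no other such leaf,
and no chord with both endpoints in one of the sets $T_i$.
\item The critical leaves in $\mc L_{\omega(\Gamma)}$ have at most
$d-1$ distinct critical values. In particular, there are finitely many
of them.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The polygons $\ch(T_i)$ are disjoint, so their areas tend to $0$. A
polygon with three holes of length at least $\delta$ has area bounded
below in terms of $\delta$.

(2) Crossing is an open condition, so a crossing would make two
different iterates of members of $\Gamma$ linked.

(3) By (2), critical leaves with different values are disjoint. A
family of $r$ disjoint critical chords cuts the disk into $r+1$ pieces.
Each piece meets $\ucirc$ in arcs whose total length is a positive
multiple of $1/d$. Thus $r+1\le d$.
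\end{proof}

Suppose that $f$ is injective on a finite set $B$ and preserves its
cyclic order. For each hole $H=(x,y)$ of $B$, the arc $(f(x),f(y))$ is
then a hole of $f(B)$, called the \emph{image-hole} of $H$. Its length
is $d\,\len(H)$ modulo $1$, and it equals $f(H)$ when $\len(H)<1/d$.

\begin{lem}\label{LemPass}
Let $\ell$ be a critical leaf and $\delta<1/(4d)$. Suppose that $T_i$
lies in the union of the $\delta$-neighborhoods of the endpoints of
$\ell$ and meets both. Then $f$ preserves the cyclic order of $T_i$,
and $T_{i+1}$ lies in a closed arc $I$ of length at most $2d\delta$
with endpoints in $T_{i+1}$. Of the two holes of $T_i$ that run from
one neighborhood to the other, one has image-hole $\ucirc\setminus I$.
The other has an image-hole $H\subset I$ with $f(\ell)\in\ol H$.
\end{lem}

\begin{proof}
By Lemma~\ref{LemBasic}(2), $T_i$ lies on one closed side of $\ell$. So
we can name the endpoints $\theta,\theta'$ in such a way that
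$T_i\subset[\theta,\theta+\delta]\cup[\theta'-\delta,\theta']$. With
$v=f(\ell)$, these two arcs are mapped increasingly onto
$[v,v+d\delta]$ and $[v-d\delta,v]$. Since $f$ is injective on $T_i$,
all the claims follow. The hole $H$ is the image-hole of the hole
containing $(\theta',\theta)$.
\end{proof}

\begin{cor}\label{CorOrient}
\begin{enumerate}
\item For all large $i$, the map $f$ preserves the cyclic order of
$T_i$.
\item A recurrent critical leaf has an infinite orbit.
\end{enumerate}
\end{cor}

\begin{proof}
(1) It suffices to check this along a subsequence converging to a leaf.
If the leaf is critical, apply Lemma~\ref{LemPass}. Otherwise $T_i$
eventually lies in one small arc, or in two small arcs with disjoint
images, and the claim is clear.

(2) If the orbit is finite, then an endpoint $\theta$ of the leaf
$\ell$ is periodic, say of period $r$. Apply Lemma~\ref{LemPass} to an
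iterate $T_i$ very close to $\ell$. The small arc $f^{r-1}(I)$ contains
$\theta$ and has its endpoints in $T_{i+r}$. No point of $T_{i+r}$ is
periodic, so $\theta$ is interior to this arc. The chord joining the
endpoints of the arc therefore crosses $\ell$, contrary to
Lemma~\ref{LemBasic}(2).
\end{proof}

\section{Jumping Critical Leaves and Their Windows}\label{SecJump}

From now on we ignore finitely many initial iterates of $T$ whenever
convenient, without renumbering the others. In particular, we assume
that $f$ preserves the cyclic order of $T_i$ and that
$s_{N-2}(T_i)<1/d$.

\subsection{Jumps}\label{SubJumps}

In each $T_i$ we select $N-2$ holes of least length and call them
\emph{short}. Ties are settled inductively: whenever the image-holes of
the short holes of $T_i$ are a possible selection for $T_{i+1}$, we
select them. If they are not, $i$ is called a \emph{jump}. Thus $i$ is
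a jump exactly when some hole of $T_i$ which is not short has an
image-hole of length less than $d\,s_{N-2}(T_i)$.

Between jumps the short holes grow by the factor $d$ at each step. By
Lemma~\ref{LemBasic}(1) there are therefore infinitely many jumps
$t_1<t_2<\cdots$.

\begin{lem}\label{LemJump}
There are critical leaves $q_k$ of $T$ such that the Hausdorff distance
from $\ch(T_{t_k})$ to $q_k$ tends to $0$, and the following hold for
large $k$.
\begin{enumerate}
\item The set $T_{t_k+1}$ lies in an arc $I_k$ with endpoints in
$T_{t_k+1}$. The $N-1$ holes in $I_k$ are the image-holes of the short
holes of $T_{t_k}$ and one \emph{new} hole $H_k$.
\item We have $\len(H_k)<d\,s_{N-2}(T_{t_k})$ and
$f(q_k)\in\ol{H_k}$.
\item The short holes of $T_{t_k+1}$ are the holes in $I_k$ other than
a longest one. They include $H_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G$ be a hole of $T_{t_k}$ which is not short and whose image-hole
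has length less than $d\,s_{N-2}(T_{t_k})$. Since
$\len(G)\ge s_{N-2}(T_{t_k})$, there is $j\in\{1,\dots,d-1\}$ with
$$j/d<\len(G)<j/d+s_{N-2}(T_{t_k}).$$
Hence every leaf obtained along a subsequence of jumps is critical.
There are finitely many critical leaves, so the leaves $q_k$ exist.

For large $k$ we apply Lemma~\ref{LemPass}. The two holes that join the
neighborhoods of the endpoints of $q_k$ are those which are not short.
The image-hole of $G$ is small, so it is the hole $H$ of that lemma.
This gives (1) and (2), and (3) follows from them.
\end{proof}

\begin{dfn}[Window]
The \emph{depth} of a hole $H$ is $-\log_d\len(H)$. Put
$$a_k=-\log_d s_{N-2}(T_{t_k}),\qquad b_k=1-\log_d\len(H_k).$$
The interval $[a_k,b_k)$ is the \emph{window} of the jump $t_k$.
\end{dfn}

We have $a_k<b_k$ and $a_k\to\infty$. By Lemma~\ref{LemJump}, the $N-2$
depths of the short holes change from time $i$ to time $i+1$ by the
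following rule.
\begin{equation}\label{EqRule}
\parbox{0.8\textwidth}{If $i=t_k$, first replace the least depth, which
is $a_k$, by $b_k$. Then, in all cases, subtract $1$ from every depth.}
\end{equation}

\begin{lem}\label{LemWait}
For large $k$, we have $t_{k+1}>t_k+a_k-2$. In particular,
$t_{k+1}-t_k\to\infty$.
\end{lem}

\begin{proof}
The $N-1$ holes in $I_k$ have length at most $d^{1-a_k}$. So for
$1\le r\le a_k-2$, the set $T_{t_k+r}$ has $N-1$ holes of length at
most $d^{-2}$. At a late jump the polygon is close to a critical chord,
and hence has two holes longer than $d^{-2}$. Thus $t_k+r$ is not a
jump.
\end{proof}

\subsection{Recurrence}\label{SubRec}

A \emph{jumping critical leaf} of $T$ is one that equals $q_k$ for
infinitely many $k$.

\begin{thm}[Childers \cite{Ch}]\label{ThRec}
The jumping critical leaves of $T$ are recurrent and have a common
$\omega$-limit set $X(T)$, which meets every leaf of $T$.
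\end{thm}

\begin{proof}
We may assume that each pair $(q_k,q_{k+1})$ occurs for infinitely many
indices. For $t_k<i\le t_{k+1}$, the point $f^{i-t_k-1}(f(q_k))$ lies
in the closure of a short hole of $T_i$. At $i=t_{k+1}$ that hole is
close to an endpoint of $q_{k+1}$. Since $t_{k+1}-t_k\to\infty$, it
follows that $\omega(q_k)$ contains an endpoint of $q_{k+1}$, and so
$\omega(q_{k+1})\subset\omega(q_k)$.

Every $q_k$ occurs infinitely often, so these sets all equal one set
$X(T)$, which contains an endpoint of each $q_k$. Hence $X(T)$ also
contains the orbit of each $q_k$. It therefore meets the closure of a
short hole of every late $T_i$, and being closed, it meets every leaf.
\end{proof}

\subsection{How Much Room the Windows Need}

Let
$$\mu_T(y)=\card\{k: a_k\le y<b_k\}$$
be the number of windows containing $y$. The next lemma is a counting
form of the threshold argument of \cite{Ch}.

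\begin{lem}\label{LemCross}
For all large $y$ we have $\mu_T(y)\ge N-2$. If, moreover,
$a_{k+1}\le y<a_{k+1}+t_{k+1}-t_k$ for some $k$, then
$\mu_T(y)\ge N-1$.
\end{lem}

\begin{proof}
Let $y$ exceed the depths of the short holes at time $t_1$, and follow
the number of depths greater than $y$ under the rule \eqref{EqRule}.
This number starts at $0$ and is eventually equal to $N-2$. The
replacement at time $t_k$ raises it by $1$ if $a_k\le y<b_k$, and
leaves it unchanged otherwise. Subtraction can only lower it. So
$\mu_T(y)$ equals $N-2$ plus the total loss due to subtraction.

Between the replacements at $t_k$ and $t_{k+1}$, the least depth falls
from $a_{k+1}+t_{k+1}-t_k$ to $a_{k+1}$. For $y$ in the stated range
the loss is therefore at least $1$.
\end{proof}

To estimate the average of $\mu_T$, we need an elementary inequality
for the concave function $\chi(x)=\log(\exp(x)-1)$, $x>0$.

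\begin{lem}\label{LemTangent}
Let $n\ge2$ and $c>0$. There are $\alpha,\beta\ge0$ such that
$$\chi(h)-\chi(u)\ge\alpha(h-u)-\beta u
\qquad\text{for } 0<u\le h\le nc,$$
and $(n-1)\alpha-\beta=(\chi(nc)-\chi(c))/c$.
\end{lem}

\begin{proof}
Let $\gamma=(\chi(nc)-\chi(c))/((n-1)c)$. Since $\chi$ is increasing
and concave, $0<\gamma\le\chi'(c)$. Put
$$\alpha=\frac{\chi'(c)+(n-1)\gamma}{n},\qquad
\beta=\frac{(n-1)(\chi'(c)-\gamma)}{n}.$$
Then $\alpha+\beta=\chi'(c)$ and $(n-1)\alpha-\beta=(n-1)\gamma$.

The function $\Phi(h,u)=\chi(h)-\chi(u)-\alpha(h-u)+\beta u$ is concave
in $h$, so it is enough to show that it is non-negative for $h=u$ and
for $h=nc$. First, $\Phi(u,u)=\beta u\ge0$. Second, $\Phi(nc,u)$ is
convex in $u$, and by the two identities above it vanishes at $u=c$
together with its derivative.
\end{proof}

\begin{prop}\label{PropAverage}
If $\lambda(T)<\lambda<\infty$, then
$$\liminf_{Y\to\infty}\frac1{\log Y}\int_1^Y\mu_T(y)\,\frac{dy}{y}
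\ge N-2+\e_N(\lambda).$$
\end{prop}

\begin{proof}
Put $n=N-1$ and $c=\log\lambda$. We have
$b_k-1\le-\log_d s_1(T_{t_k+1})$ and $\kappa(T)<\lambda^n-1$. So, after
ignoring finitely many jumps, $1\le a_k<b_k\le(\lambda^n-1)t_k$ for all
$k$. Define
$$u_k=\log\frac{t_k+a_k}{t_k},\qquad h_k=\log\frac{t_k+b_k}{t_k}.$$
Then $0<u_k<h_k\le nc$ and $\log(b_k/a_k)=\chi(h_k)-\chi(u_k)$. We
estimate the two sums needed to apply Lemma~\ref{LemTangent}.

Attach to each short hole of $T_i$ the number $i+{}$(its depth). By
\eqref{EqRule}, these $n-1$ numbers stay constant between jumps, and at
the jump $t_k$ the number $t_k+a_k$ is replaced by $t_k+b_k$. The sum
of their logarithms thus increases by $h_k-u_k$. At time $t_{K+1}$ all
of them exceed $t_{K+1}$. Hence
\begin{equation}\label{EqSum1}
\sum_{k\le K}(h_k-u_k)\ge(n-1)\log t_{K+1}-O(1).
\end{equation}

By Lemma~\ref{LemWait}, $u_k\le\log(t_{k+1}/t_k)+2/t_{k+1}$. The last
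term is $o(\log(t_{k+1}/t_k))$, because
$\log(t_{k+1}/t_k)\ge(t_{k+1}-t_k)/t_{k+1}$ and
$t_{k+1}-t_k\to\infty$. Hence
\begin{equation}\label{EqSum2}
\sum_{k\le K}u_k\le(1+o(1))\log t_{K+1}.
\end{equation}

Lemma~\ref{LemTangent}, \eqref{EqSum1} and \eqref{EqSum2} give
$$\sum_{k\le K}\log\frac{b_k}{a_k}\ge
\bigl((n-1)\alpha-\beta-o(1)\bigr)\log t_{K+1},$$
and by \eqref{EqExcess},
$$(n-1)\alpha-\beta=\log_\lambda\frac{\lambda^n-1}{\lambda-1}
=N-2+\e_N(\lambda).$$
Given a large $Y$, let $K$ be the last index with $t_K\le Y/\lambda^n$.
The first $K$ windows lie in $[1,Y]$, so the integral is at least
$\sum_{k\le K}\log(b_k/a_k)$. Since $\log t_{K+1}>\log Y-nc$, the
proposition follows.
\end{proof}

\section{Counting Recurrent Critical Leaves}\label{SecCount}

Assume for the moment that $\Gamma$ is finite and non-empty. Call two
jumping critical leaves of members of $\Gamma$ \emph{equivalent} if
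their orbits meet, and let $m$ be the number of equivalence classes. By
Lemma~\ref{LemBasic}(3), $m\le d-1$.

In each class choose a point $\xi$ common to all the orbits. For each
leaf $q$ of the class choose $e(q)\ge0$ with $f^{e(q)}(f(q))=\xi$, and
let $e_0$ be the largest of all the numbers $e(q)$.

\begin{lem}\label{LemPack}
Consider the jumps, of all members of $\Gamma$, whose leaves lie in one
class. After finitely many are ignored, the translated windows
$$[\,a_k-e(q_k),\ b_k-e(q_k)\,)$$
are pairwise disjoint and contained in $[1,\infty)$.
\end{lem}

\begin{proof}
For a late jump $t_k$ of $T$, write $e=e(q_k)$ and
$$Q=T_{t_k+1+e},\qquad I=f^e(I_k),\qquad H=f^e(H_k).$$
By Lemma~\ref{LemJump}, $I$ is a small arc which contains $Q$ and has
its endpoints in $Q$, and $H\subset I$ is a hole of $Q$ with
$\xi\in\ol H$. Moreover,
$$\len(I)\ge d^{\,1+e-a_k},\qquad \len(H)=d^{\,1+e-b_k}.$$

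Take a second late jump in the same class, and mark its data with
primes. Consecutive late jumps of one polygon are more than $e_0$
apart, so $Q$ and $Q'$ are different iterates and are unlinked. The
small arcs $I$ and $I'$ both contain $\xi$. If $Q'$ lies in a hole of
$Q$ inside $I$, then $I'$ lies in that hole. Otherwise $Q'$ misses $I$,
and then $I$ lies in a hole of $Q'$ inside $I'$.

By symmetry, assume the first case. The hole in question contains
$\xi$, so it is $H$. Thus $\len(I')<\len(H)$, which gives
$a'_{k'}-e'>b_k-e$. The last claim holds because $a_k\to\infty$.
\end{proof}

\begin{prop}\label{PropCount}
Every $T\in\Gamma$ has $\kappa(T)>0$, and
$$m\ge\sum_{T\in\Gamma}(\card(T)-2)+
\max\Bigl\{1,\Bigl\lceil\sum_{T\in\Gamma}\e(T)\Bigr\rceil\Bigr\}.$$
\end{prop}

\begin{proof}
Put $S=\sum_{T\in\Gamma}(\card(T)-2)$ and $\mu=\sum_{T\in\Gamma}\mu_T$.
Intersect all windows with an interval $[y,y+L]$ and translate them as
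in Lemma~\ref{LemPack}. In each class we get disjoint subsets of
$[y-e_0,y+L]$, so
$$\int_y^{y+L}\mu\le m(L+e_0).$$
Choose $y=a_{k+1}$ and $L=t_{k+1}-t_k$ for a late jump of one polygon.
By Lemma~\ref{LemCross} the integral is at least $(S+1)L$. Since
$L\to\infty$ with $k$, we obtain $m\ge S+1$.

Next, intersect all windows with $[1,Y]$ and translate them in the same
way. They remain in $[1,Y]$, and translation to the left does not
decrease their measure with respect to $dy/y$. Therefore
\begin{equation}\label{EqUpper}
\int_1^Y\mu(y)\,\frac{dy}{y}\le m\log Y.
\end{equation}
If $\kappa(T)=0$ for some $T$, then Proposition~\ref{PropAverage}
applies with $\lambda$ arbitrarily close to $1$. This contradicts
\eqref{EqUpper}, since $\e_N(\lambda)\to\infty$ as $\lambda\to1$.

So $\kappa(T)>0$ for all $T$, and we claim that
$$\liminf_{Y\to\infty}\frac1{\log Y}\int_1^Y\mu_T(y)\,\frac{dy}{y}
\ge\card(T)-2+\e(T).$$
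For finite $\kappa(T)$, let $\lambda$ decrease to $\lambda(T)$ in
Proposition~\ref{PropAverage}. For $\kappa(T)=\infty$, use
Lemma~\ref{LemCross}. Summing over $T$ and comparing with
\eqref{EqUpper} gives $m\ge S+\sum_T\e(T)$. As $m-S$ is an integer, the
proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT1}]
Apply Proposition~\ref{PropCount} to $\{T\}$ and choose one jumping
critical leaf from each class. Their orbits are pairwise disjoint. The
remaining assertions are Theorem~\ref{ThRec} and
Corollary~\ref{CorOrient}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT2}]
By Proposition~\ref{PropCount}, a finite subcollection of $\Gamma$ has
at most $d-2$ members, so $\Gamma$ is finite. Fix $X\in\Omega$ and let
$\Gamma_X=\{T\in\Gamma:X(T)=X\}$. There are at least
$$\sum_{T\in\Gamma_X}(\card(T)-2)+
\max\Bigl\{1,\Bigl\lceil\sum_{T\in\Gamma_X}\e(T)\Bigr\rceil\Bigr\}$$
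recurrent critical leaves with pairwise disjoint orbits and
$\omega$-limit set $X$. For empty $\Gamma_X$ this is the definition of
$\Omega$. Otherwise it follows from Proposition~\ref{PropCount},
applied to $\Gamma_X$, and Theorem~\ref{ThRec}.

All these orbits are infinite by Corollary~\ref{CorOrient}(2), and
leaves with different $\omega$-limit sets have disjoint orbits. Summing
over $X$ gives the first inequality. The second follows from
Lemma~\ref{LemBasic}(3).
\end{proof}

\begin{rem}\label{RemSimple}
For finite $\kappa(T)$, with $c=\log\lambda(T)$, we have
$$\e(T)=\frac1c\int_c^{(N-1)c}\frac{dx}{\exp(x)-1}
\ge\frac{N-2}{\kappa(T)}.$$
This gives the simpler bound stated after Theorem~\ref{MT1}.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{CorTrans}]
Write $\|\cdot\|$ for the distance to the nearest integer. Ridout's
theorem \cite{R} implies that, for real algebraic $\zeta$ and
$\delta>0$, the inequality $0<\|d^i\zeta\|<d^{-\delta i}$ holds for
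only finitely many $i$.

Take $0<\delta<\kappa(T)$. Some two points $x,y\in T$ satisfy this
inequality, with $\zeta=x-y$, for infinitely many $i$. So $x-y$ is
transcendental, and hence so is the length of some hole. Since the
lengths add up to $1$, a second one is transcendental as well.

If three rays land at a point which is neither preperiodic nor
precritical, then their images under each iterate are three distinct
rays with a common landing point, and these landing points are all
different. The three angles therefore form a wandering triangle, and
cannot all be algebraic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorJulia}]
Take the jumping critical leaves chosen in the proof of
Theorem~\ref{MT1}. Since $\sim$ is closed, the endpoints of every leaf
of $T$ are equivalent. So each chosen leaf $q$ defines a critical point
of $F$, which is recurrent because $q$ is.

A point of the orbit of $q$ is a vertex of at most one $T_i$. By
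Lemma~\ref{LemJump}, it therefore lies in arbitrarily small holes of
the classes $T_i$, so its own class is a single point. Thus $\pi$ keeps
the orbits infinite and pairwise disjoint.

The common $\omega$-limit set of the critical points is $\pi(X(T))$. It
contains $\omega(z)$, because $X(T)$ meets every leaf. It is contained
in $\omega(z)$, because $\pi(f(q))\in\omega(z)$.
\end{proof}

\section{Wandering Polygons with a Prescribed Rate}\label{SecEx}

We now show that, up to a bounded margin, disjointness of the windows
is enough to produce polygons. As in \cite{BO}, \cite{BCO} and
\cite{BCR}, the polygon passes the critical leaves in turn and follows
a critical orbit in between. To control the times exactly, we write
down the digits of all the points involved.

Let $d\ge3$. Identify $\ucirc$ with $[0,1)$, and a point with its base
$d$ expansion that does not end in an infinite string of digits $d-1$.
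Then $f$ is the shift and the order is lexicographic. Juxtaposition
means concatenation, and $[w]$ is the interval of points beginning with
the word $w$.

\subsection{Schedules}

Fix $m\le d-1$ and $n_1,\dots,n_s\ge2$. A \emph{block} is a pair
$A=(p,k)$ with $1\le p\le s$ and $k\ge0$. A \emph{schedule} assigns to
each block an integer \emph{length} $g(A)\ge4$ and a \emph{color}
$j(A)\in\{1,\dots,m\}$, each color being used infinitely often. Put
$$\tau(p,k)=\sum_{l=0}^{k-1}g(p,l),\qquad
G(p,k)=\sum_{l=k}^{k+n_p-1}g(p,l).$$
The schedule is \emph{admissible} if the blocks of each color can be
listed in a sequence so that
\begin{equation}\label{EqAdm}
g(A)\ge G(A^-)+2
\end{equation}
whenever $A^-$ is the block immediately before $A$.

\begin{prop}\label{PropReal}
For every admissible schedule there is a wandering collection
$\{T^1,\dots,T^s\}$ with $\card(T^p)=n_p+1$ and
$$1+\kappa(T^p)=\limsup_{k\to\infty}\frac{\tau(p,k+n_p)}{\tau(p,k)},$$
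whose limit set contains at most $m$ recurrent critical leaves.
\end{prop}

The construction and the proof take up the next two subsections. When
$p$ is fixed we drop it from the notation.

\subsection{The Construction}

Define two-digit words $\rho_1=12$ and $\rho_j=2j$ (the digit $2$
followed by the digit $j$) for $2\le j\le d-1$. They increase with $j$.
For a block $(p,k)$, let $r(k)=1+(k\bmod n)\in\{1,\dots,n\}$, and for
$0\le r\le n$ define the digit
$$\eta_r(k)=\begin{cases} j(k)-1&\text{if } r<r(k),\\
j(k)&\text{if } r\ge r(k).\end{cases}$$

To each block $A$ we attach a word $w(A)$ of length $g(A)-1$ and a word
$W(A)$ of length $G(A)$. For $A=(p,k)$ and $r=r(k)$, put
$$W(k)=w(k)\,\eta_r(k+1)\,w(k+1)\,\eta_r(k+2)\cdots
w(k+n-1)\,\eta_r(k+n).$$
The words $w(A)$ are given by
$$w(A)=\begin{cases}
\rho_j\,0\cdots0&\text{if $A$ is the first block of color $j$},\\
W(A^-)\,0\cdots0&\text{otherwise.}\end{cases}$$
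In both cases at least one zero is appended, by $g(A)\ge4$ and
\eqref{EqAdm}. The definition is by induction on $g(A)$, since $W(A^-)$
involves only blocks of length less than $g(A)$.

The words $w(A)$ of color $j$ extend one another, and so define a point
$v_j$. It begins with $\rho_j0$, and also with $W(A)0$ for every block
$A$ of color $j$. For $m<j\le d-1$ put $v_j=\rho_j000\cdots$. For
$1\le j\le d-1$, let $\theta_j$ and $\theta_j'$ be obtained by
prefixing to $v_j$ the digits $j-1$ and $j$, respectively. They are the
endpoints of a critical chord $\ell_j$ with value $v_j$, and
$$\theta_1<\theta_1'<\theta_2<\theta_2'<\dots<\theta_{d-1}'.$$

The \emph{sectors} are the arcs $U_j=(\theta_j,\theta_j')$ and the
complement $U_0$ of the union of their closures. Each $U_j$ with
$j\ge1$ has length $1/d$, and the components of $U_0$ are mapped, in
order, onto the holes of $\{v_1,\dots,v_{d-1}\}$. So on each sector $f$
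is injective and preserves the cyclic order.

Finally, let $T^p=\{x_0,\dots,x_n\}$, where
$$x_r=\eta_r(0)\,w(0)\,\eta_r(1)\,w(1)\,\eta_r(2)\,w(2)\cdots .$$
The digit $\eta_r(k)$ is the first digit of $f^{\tau(k)}(x_r)$. The
points $x_{r-1}$ and $x_r$ differ exactly at those digits for which
$r(k)=r$, and there the digit of $x_r$ is greater by $1$. Consequently,
for every $i$,
$$f^i(x_0)<f^i(x_1)<\dots<f^i(x_n).$$
We call $(f^i(x_{r-1}),f^i(x_r))$ the \emph{$r$-th inner hole} of
$T^p_i$. The \emph{span} of a finite subset of $[0,1)$ is the closed
interval between its least and greatest points.

\subsection{The Polygons Wander}

The $2(d-1)$ intervals $[(j-1)\rho_j0]$ and $[j\rho_j0]$ are called
\emph{gates}. They are pairwise disjoint, and each contains exactly one
of the points $\theta_j,\theta_j'$. Every point of a gate has non-zero
second and third digits.

For $A=(p,k)$ write $Q(A)=T^p_{\tau(A)}$. If $A$ has color $j$, then
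the vertices of $Q(A)$ with $r<r(k)$ lie in the gate of $\theta_j$, and
the others lie in the gate of $\theta_j'$. We call these two sets the
\emph{left} and \emph{right parts} of $Q(A)$. Let $Z$ consist of all
the points $\theta_j,\theta_j'$ and the vertices of all the polygons
$Q(A)$. Thus $Z$ is contained in the union of the gates.

\begin{lem}\label{LemHole}
Let $A=(p,k)$ and $0\le e<G(A)$, and let $w'$ be the word obtained by
deleting the first $e$ digits of $W(A)$. Then the $r(k)$-th inner hole
of $T^p_{\tau(A)+1+e}$ contains $[w'0]$.
\end{lem}

\begin{proof}
Put $r=r(k)$ and $i=\tau(A)+1+e$. The point $f^i(x_r)$ begins with
$w'$, followed by the first digit of $w(k+n)$, which is not zero. We
have $r(l)\ne r$ for $k<l<k+n$, while $r(k+n)=r$. So $f^i(x_{r-1})$
begins with the word obtained from $w'$ by lowering its last digit by
$1$.
\end{proof}

\begin{lem}\label{LemLong}
The sets $Q(A)$ lie in $U_0$ and are pairwise unlinked. For $A=(p,k)$,
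every inner hole of $Q(A)$ other than the $r(k)$-th is disjoint from
$Z$.
\end{lem}

\begin{proof}
Let $A$ have color $j$. The interval $[W(A)0]$ contains $v_j$, and it
contains $f(Q(A'))$ for every later block $A'$ of color $j$. By
Lemma~\ref{LemHole} with $e=0$, this interval lies to the right of the
image of the left part of $Q(A)$ and to the left of the image of the
right part.

Hence the left part of $Q(A)$ is to the left of $\theta_j$ and the
right part is to the right of $\theta_j'$, which gives
$Q(A)\subset U_0$. Furthermore, the left part of $Q(A')$ lies strictly
between the left part of $Q(A)$ and $\theta_j$, and the right part of
$Q(A')$ lies strictly between $\theta_j'$ and the right part of $Q(A)$.
So $Q(A)$ and $Q(A')$ are unlinked, and their four parts have disjoint
spans.

Polygons $Q(A)$ of different colors have disjoint spans. It follows
that the span of a part of $Q(A)$ contains no point of $Z$ except the
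vertices of that part. This proves the last claim.
\end{proof}

\begin{lem}\label{LemSpan}
If $\tau(p,k)<i<\tau(p,k+1)$, then the span of $T^p_i$ is disjoint from
$Z$.
\end{lem}

\begin{proof}
We use induction on the length of $A=(p,k)$. Write $w(A)=V0\cdots0$,
where $V$ is $\rho_{j(A)}$ or $W(A^-)$. Let $w''$ be the non-empty word
obtained by deleting the first $e=i-\tau(A)-1$ digits of $w(A)$. Every
vertex of $T^p_i$ begins with $w''$.

\emph{Case 1: $w''$ has at least two digits, and at most two of them
come from $V$.} Then the second or third digit of $w''$ is zero. So
$[w'']$ meets no gate.

\emph{Case 2: $w''$ is the single digit $0$.} Let $j=j(p,k+1)$. Every
vertex begins with $0(j-1)\rho_j$ or with $0j\rho_j$. The only gate
that meets $[0]$ is $[0120]$. If $j=1$, then the first four digits of
each vertex are at most $0112$. If $j\ge2$, they are at least $0122$.
In both cases the span misses this gate.

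\emph{Case 3: at least three digits of $w''$ come from $V$.} Then
$V=W(A^-)$. Write $A^-=(p',k')$ and $i'=\tau(A^-)+1+e$, so that
$$\tau(p',k')<i'<\tau(p',k'+n_{p'}).$$
By Lemma~\ref{LemHole}, the span of $T^p_i$ lies in the $r(k')$-th
inner hole of $T^{p'}_{i'}$. If $i'=\tau(p',l)$ for some $l$, then
$k'<l<k'+n_{p'}$. Thus $r(l)\ne r(k')$, and this hole misses $Z$ by
Lemma~\ref{LemLong}. Otherwise $\tau(p',l)<i'<\tau(p',l+1)$ for some
$l$ with $k'\le l<k'+n_{p'}$. Since $g(p',l)\le G(A^-)<g(A)$, the span
of $T^{p'}_{i'}$ misses $Z$ by the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropReal}]
By Lemmas~\ref{LemLong} and~\ref{LemSpan}, each $T^p_i$ lies in a
single sector. Suppose that two finite sets, each lying in a single
sector, have unlinked images. Then they are themselves unlinked: either
they lie in different sectors, or $f$ is injective and order preserving
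on their union.

Now let $(p,i)\ne(p',i')$, and choose $e\ge0$ so that $i+e=\tau(A)$ for
a block $A=(p,k)$. Either $T^{p'}_{i'+e}=Q(A')$ for a block $A'\ne A$,
or the span of $T^{p'}_{i'+e}$ misses $Z\supset Q(A)$. In both cases
$T^{p'}_{i'+e}$ is unlinked with $Q(A)=T^p_{i+e}$. Pulling back $e$
times shows that $T^p_i$ and $T^{p'}_{i'}$ are unlinked. So the
polygons form a wandering collection.

The $r$-th inner hole of $T^p_i$ has length
$$\sum_{l:\ r(l)=r,\ \tau(l)\ge i}d^{\,i-\tau(l)-1},$$
which is between its first term and twice its first term. The inner
holes have total length at most $1/2$, so the shortest hole is one of
them. For $\tau(k)<i\le\tau(k+1)$ we obtain
$$-\log_d s_1(T^p_i)=\tau(k+n)-i+O(1).$$
The quotient $(\tau(k+n)-i)/i$ is largest at $i=\tau(k)+1$, and the
formula for $\kappa(T^p)$ follows.

Finally, the endpoints of any leaf lie in the closure of one sector.
Two distinct points of such a closure have the same image only if they
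are the endpoints of some $\ell_j$. So every critical leaf is one of
the chords $\ell_j$. For $j>m$ we have $\omega(v_j)=\{0\}$, and
$\ell_j$ is not recurrent.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{MT3}]
Put $n_p=N_p-1$ and $j(p,k)=1+(k\bmod m)$. List the blocks of each
color in the order
$$(1,k),\ (2,k),\ \dots,\ (s,k),\ (1,k+m),\ (2,k+m),\ \dots$$

Suppose first that $\lambda<\infty$. Define $c_1=1$ and
$c_{p+1}=c_p(1+\lambda+\dots+\lambda^{n_p-1})$. By \eqref{EqExcess} and
the choice of $m$, we have $c_{s+1}\le\lambda^m$. Let
$$g(p,k)=\lfloor 7c_p\lambda^k\rfloor-3\ge4.$$
Since $n_p\ge2$,
$$G(p,k)+2\le7c_{p+1}\lambda^k-4.$$
The right side is less than $g(p+1,k)$ if $p<s$, and less than
$g(1,k+m)$ if $p=s$. So the schedule is admissible. Also
$\tau(p,k)\sim7c_p\lambda^k/(\lambda-1)$, so
Proposition~\ref{PropReal} gives $1+\kappa(T^p)=\lambda^{n_p}$. That
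is, $\lambda(T^p)=\lambda$.

Suppose next that $\lambda=\infty$. Define $e_1=0$ and
$e_{p+1}=e_p+n_p-1$, so that $e_{s+1}=m-1$. Let $M=2+\max_p n_p$,
$y_l=M^{sl^2}$ and
$$g(p,k)=M^p\,y_{k+e_p}.$$
Then $G(p,k)+2\le M^{p+1}y_{k+e_{p+1}}$. The right side equals
$g(p+1,k)$ if $p<s$, and is at most $My_{k+m}=g(1,k+m)$ if $p=s$. The
schedule is again admissible. Since $\tau(p,k+1)/\tau(p,k)\to\infty$,
we have $\kappa(T^p)=\infty$.

In both cases the limit set contains at most $m$ recurrent critical
leaves. The left side of the inequality in Theorem~\ref{MT2} is at
least $m$, so that inequality is an equality and $R=m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorSpec}]
By Theorems~\ref{MT2} and~\ref{MT3}, a wandering $N$-gon of rate
$\lambda$ exists in degree $d$ if and only if $\lambda>1$ and
$$N-2+\max\{1,\lceil\e_N(\lambda)\rceil\}\le d-1.$$
For $N\le d$ this means $\e_N(\lambda)\le d+1-N$. By \eqref{EqExcess}
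and the monotonicity of $\e_N$, it is equivalent to
$\lambda\ge\lambda_{d,N}$. For $d=N=3$, the root
$\varphi=(1+\sqrt5)/2$ satisfies $\varphi^2-1=\varphi$.
\end{proof}

\begin{exa}
Let $d=3$, $s=1$ and $n_1=m=2$. Use the colors $1,2,1,2,\dots$ and the
lengths $4,4,10,16,28,\dots$, given by $g(k+2)=g(k)+g(k+1)+2$. The
resulting vertices have the ternary expansions
\begin{align*}
x_0&=0\ 120\ 1\ 220\ 0\ 120122010\ 1\ 220112012201020\ 0\cdots,\\
x_1&=1\ 120\ 1\ 220\ 1\ 120122010\ 1\ 220112012201020\ 1\cdots,\\
x_2&=1\ 120\ 2\ 220\ 1\ 120122010\ 2\ 220112012201020\ 1\cdots.
\end{align*}
They form a wandering triangle under $x\mapsto3x$ whose exponent is the
golden ratio, the least possible value.
\end{exa}

\end{document}
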